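\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
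\numberwithin{equation}{section}

\title[$p$-adic manifolds over the stack of norms]{$p$-adic manifolds over the stack of norms via finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hauck's theorem that paracompact $p$-adic manifolds define analytic stacks over the $p$-adic branch of the stack of norms, compatibly with transverse fibre products and with transmutation of smooth schemes. All the estimates needed for locally analytic functions in mixed characteristic are replaced by one bound, which follows from a congruence modulo $p$ for the difference operator. Amice's theorem is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$.

\subsection{Motivation and background}

By a theorem of Amice \cite{Amice}, a function $\sum_n a_n\binom{x}{n}$ from $\Z_p$ to $\Q_p$ is locally analytic exactly when the $a_n$ decay geometrically. This condition remains meaningful over coefficient rings in which $p$ is not invertible. It underlies the notions of local analyticity used by Johansson--Newton \cite{JN}, Gulotta \cite{Gulotta}, Berger--Rozensztajn \cite{BR} and Porat \cite{Porat1}, \cite{Porat2}. However, it refers to a global coordinate, so it is not evidently local or invariant under a change of coordinates.

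Both properties are needed in Hauck's recent construction \cite{Hauck} of an analytic stack $M^\la$ in mixed characteristic for every paracompact $p$-adic manifold $M$. Our aim is to give a simpler proof of the existence and the properties of this functor, which form the central result \cite[Thm.~1]{Hauck} of that paper. Its Theorems 2--4 go on to study the classifying stack of $G^\la$ for a $p$-adic Lie group $G$; we do not reprove those.

\subsection{Main results}

Let $\cN$ be the stack of norms of Clausen--Scholze \cite[Lecture 20]{AnStacks}, taken over the solid integers, and put
\[
\cS\coloneqq \cN_{|p|<1}/\R_{>0}\;,
\]
where $\R_{>0}$ raises a norm to a power. Consider the solid algebra
\begin{equation}\label{eq:hauck}
C^\la(\Z_p,\Z\ls{\pi})=\colim_{\epsilon>0}\Big\{\sum_{n\geq 0} a_n\binom{x}{n} : a_n\in\Z\ls{\pi},\ v_\pi(a_n)-\epsilon n\to\infty\Big\}\;.
\end{equation}
The stack $\Z_p^\la$ over $\cS$ is obtained by restricting its spectrum to the locus $\{|p|<1\}$ in $\AnSpec\Z\ls{\pi}$ and descending. The descent datum identifies the rings of binomial series formed with two different pseudouniformisers. Its existence will be part of our proof.

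\begin{introthm}[Hauck; see Theorem \ref{thm:functor}, Propositions \ref{prop:transverse} and \ref{prop:transmutation}]\label{thm:main}
There is a functor $M\mapsto M^\la$ from paracompact $p$-adic manifolds to analytic stacks over $\cS$ which takes $\Z_p^d$ to $(\Z_p^\la)^d$ and satisfies the following.
\begin{enumerate}[label=(\arabic*)]
\item For every smooth $\Z_p$-scheme $X$, the stack $X(\Z_p)^\la$ is the transmutation of $X$ by the ring stack $\Z_p^\la$, that is, the sheafification of $R\mapsto X(\Z_p^\la(R))$.
\item For transverse maps $M_1\to M\leftarrow M_2$ of paracompact $p$-adic manifolds, $M_1\times_M M_2$ is a paracompact $p$-adic manifold and $(M_1\times_M M_2)^\la\cong M_1^\la\times_{M^\la}M_2^\la$.
\end{enumerate}
\end{introthm}

The proof rests on one bound. Let $\varphi$ be a locally analytic map from a compact open subset $U\subseteq\Z_p^e$ to $\Z_p^d$. Then the Mahler coefficients $c_{mn}\in\Z_p$ of the function $\binom{\varphi}{n}$, extended by zero outside $U$, satisfy
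\[
v_p(c_{mn})+|n|\geq\fl{|m|/q}
\]
for a constant $q$ depending only on $\varphi$. Because $U$ is arbitrary, this gives locality and invariance under changes of coordinates at the same time. We then write $\cS$ as a colimit of spectra of static rings. Over these, the maps defining $(-)^\la$ are just compositions of functions, so there are no coherences to check. Statements (1) and (2) follow from the fact that $(-)^\la$ preserves finite products and disjoint unions.

Let us compare this with earlier arguments. In \cite{Hauck}, composition is treated through Amice's theorem and an expansion of $\binom{\sum_i p^ix_i}{n}$ (Prop.~3.5 and Lem.~A.9 there), locality through an explicit inverse and a generating function (Thm.~3.7 and Lem.~A.11), and transmutation through a comparison with the Betti stack of $\Z_p$ (Lem.~6.9). None of these steps is needed here.

The closest earlier argument is due to Gulotta, who proved functoriality and the sheaf property for locally analytic functions with values in a complete Tate $\Z_p$-algebra \cite[Thm.~1.1.1]{Gulotta}, without stacks. He starts from Amice's orthonormal bases, transfers bounded operators from $\Q_p$ to other coefficients, and then treats globally analytic maps and the subdivision of a ball separately \cite[Lem.~3.3.3, Props.~3.3.4, 3.3.5]{Gulotta}. The idea of trading powers of $p$ in an integral matrix for powers of $\pi$, which we use in Proposition \ref{prop:pullback}, appears in both papers. The simplification is that the single crude bound above suffices, and that it can be proved directly, with no comparison between Taylor and Mahler bases. The congruence behind it is the one in Bojanic's proof of Mahler's theorem \cite{Bojanic}, see also \cite[\S2.1]{Porat1}. Our deduction of (2) follows the familiar pattern for $C^\infty$-rings, cf.\ \cite[\S3]{Joyce}, and the reduction of (1) to (2) through standard smooth schemes is Hauck's.

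\subsection{Organisation of the paper}

In \S\ref{sec:norms}, we present $\cS$ as a colimit of affine stacks. The bound above and its consequences for rings of functions are proved in \S\ref{sec:functions}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:manifolds}. The appendix records the standard facts about solid modules and $p$-adic manifolds that we use.

\subsection*{Notations and conventions}

We work with light condensed sets and with analytic stacks over $\Z_\square$. Solid rings carry the analytic ring structure induced from $\Z_\square$, and tensor products are solid and derived. A ring is \emph{static} if it is concentrated in degree $0$. We use the usual exactness properties of stacks: sheafification is left exact, coproducts are disjoint, and colimits are universal and satisfy descent. Descent means that a cartesian map of diagrams $Y_i\to X_i$ satisfies $Y_i\cong X_i\times_{\colim X}\colim Y$.

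Manifolds are Hausdorff and locally $\Q_p$-analytic, and a \emph{ball} is a manifold isomorphic to some $\Z_p^d$. For $n\in\N^d$, where $0\in\N$, we write $|n|=\sum_i n_i$ and $\binom{x}{n}=\prod_i\binom{x_i}{n_i}$.

\section{The stack of norms}\label{sec:norms}

An element of an analytic ring $R$ is \emph{topologically nilpotent} if the corresponding map $\Z[T]\to R$ extends to $\Z\ps{T}$. This is a property, since $\Z\ps{T}$ is an idempotent solid $\Z[T]$-algebra. A norm on $R$ assigns to each element $f$ a map $|f|$ from $\AnSpec R$ to the Betti stack $[0,\infty]$. We need the following facts from \cite[Lecture 20]{AnStacks}, which are also recalled at the beginning of \cite[\S2]{Hauck}.
\begin{enumerate}[label=(N\arabic*)]
\item We have $|fg|=|f||g|$ for elements of finite norm, and $|f^{-1}|=|f|^{-1}$ for units.
\item If $|f|<1$, then $f$ is topologically nilpotent. If $f$ is topologically nilpotent, then $|f|\leq1$.
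\item The stack $\AnSpec\Z\ls{\pi}$ classifies a norm together with an element $\pi$ of norm $1/2$, and the resulting map to $\cN$ is surjective.
\end{enumerate}
The first two belong to the definition of a norm, and the third is already needed to define $\Z_p^\la$.

\begin{defi}
A \emph{test ring} is a light profinite $\Z_p$-algebra $A$ together with a topologically nilpotent nonzerodivisor $\pi\in A$ which divides a power of $p$. A \emph{morphism} $(A,\pi)\to(A',\pi')$ is a continuous ring map such that $\pi'$ and the image of $\pi$ each divide a power of the other.
\end{defi}

Let $S_0=\{|p|<1\}\subseteq\AnSpec\Z\ls{\pi}$ and let $S_\bullet$ be the \v{C}ech nerve of the surjection $S_0\to\cS$. Write $\pi_0,\dots,\pi_r$ for the pullbacks of $\pi$ along the projections $S_r\to S_0$.

\begin{prop}\label{prop:base}
The simplicial stack $S_\bullet$ is an increasing union of simplicial substacks $S^k_\bullet$, $k\geq2$, of the form
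\[
S_r^k=\AnSpec A_r^k[1/\pi_0]\;,
\]
where the $(A_r^k,\pi_0)$ form a diagram of test rings. In $A_r^k$, each $\pi_i$ divides each $\pi_j^k$. In particular, $\cS=\colim_{k,r}S_r^k$.
\end{prop}

\begin{proof}
An element has norm in $(0,1)$ if and only if it has norm $1/2$ after a rescaling, and this rescaling is unique. Hence, by (N3), $S_r$ is the open substack of $\AnSpec\Z\ls{\pi_0}[\pi_1^{\pm1},\dots,\pi_r^{\pm1}]$ on which $|p|<1$ and $0<|\pi_i|<1$ for all $i$, the norm being normalised by $|\pi_0|=1/2$. It is thus a substack of $\AnSpec\Z[\pi_0^{\pm1},\dots,\pi_r^{\pm1}]$, and the simplicial maps omit or repeat coordinates. Let $S_r^k$ be the substack of the latter spectrum on which the elements
\begin{equation}\label{eq:list}
p\;,\qquad \pi_i\;,\qquad p^k/\pi_i\;,\qquad \pi_j^k/\pi_i\qquad(0\leq i,j\leq r)
\end{equation}
are topologically nilpotent. Raising $k$ or applying a simplicial map turns each element of such a list into a product of elements of (\ref{eq:list}). So the $S_\bullet^k$ are simplicial substacks which increase with $k$.

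By (N1) and (N2), we have $|p|^k\leq|\pi_i|$ and $|\pi_j|^k\leq|\pi_i|$ on $S_r^k$ for all $i,j$. As $|\pi_0|=1/2$, this gives $S_r^k\subseteq S_r$. Conversely, $S_r^k$ contains the open substack of $S_r$ where all these inequalities are strict, and these open substacks cover $S_r$ as $k$ varies. Thus $S_r=\colim_kS_r^k$.

It remains to compute $S_r^k$. Put $\Lambda=\Z_p\ps{\pi_0,\dots,\pi_r}$ and $\varpi=\pi_0\cdots\pi_r$, and let $f_1,\dots,f_s$ be the fractions in (\ref{eq:list}). By Lemma \ref{lem:solid}, $S_r^k$ is the spectrum of the derived quotient $B$ of $\Lambda\ps{u_1,\dots,u_s}[1/\varpi]$ by the elements $u_a-f_a$. These form a regular sequence in $\Lambda[1/\varpi][u]$, and $\Lambda\ps{u}$ is flat over $\Lambda[u]$. So the higher Koszul homology groups of the elements $\varpi(u_a-f_a)$ on the noetherian profinite ring $\Lambda\ps{u}$ are finitely generated modules killed by a power of $\varpi$. It follows that the solid ring $B$ is static.

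Let $A_r^k$ be the image of $\Lambda\ps{u}$ in $B$. It is light profinite and topologically generated by the elements (\ref{eq:list}), so it is respected by the transition maps. In it, $\pi_i$ is a nonzerodivisor dividing $p^k$ and $\pi_j^k$. Hence $B=A_r^k[1/\pi_0]$, and we have obtained a diagram of test rings.
\end{proof}

\section{Locally analytic functions in mixed characteristic}\label{sec:functions}

Let $\tau_i$ be translation by the $i$-th unit vector, acting on functions on $\Z_p^d$. Put $\Delta_i=\tau_i-1$ and $\Delta^n=\prod_i\Delta_i^{n_i}$. The \emph{Mahler coefficients} of a continuous function $f$ from $\Z_p^d$ to a profinite $\Z_p$-algebra are
\[
a_n(f)\coloneqq(\Delta^nf)(0)\;.
\]
They determine $f$, because Newton's formula $f(x)=\sum_na_n(f)\binom xn$ holds on the dense subset $\N^d$. Conversely, if $a_n\to0$, then $\sum_na_n\binom xn$ converges uniformly to a function with Mahler coefficients $a_n$.

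Let $U\subseteq\Z_p^e$ be compact open and let $\varphi\colon U\to\Z_p^d$ be locally analytic. For a function $f$ on $\Z_p^d$, we write $\varphi^*f$ for the function $f\circ\varphi$ \emph{extended by zero to $\Z_p^e$}.

\begin{lem}\label{lem:key}
There is an integer $q\geq1$ such that the numbers $c_{mn}\coloneqq a_m\big(\varphi^*\binom xn\big)\in\Z_p$ satisfy
\[
v_p(c_{mn})+|n|\geq\fl{|m|/q}\qquad\text{for all }m\in\N^e,\ n\in\N^d\;.
\]
\end{lem}

\begin{proof}
Let $L_h$ be the $\Z_p$-algebra of functions $g\colon\Z_p^e\to\Z_p$ such that, for every $b\in\Z_p^e$, the function $z\mapsto g(b+p^hz)$ is given by a series in $\Z_p\langle z_1,\dots,z_e\rangle$. It is stable under translations. Every locally analytic $g\colon\Z_p^e\to\Z_p$ lies in $L_h$ for all large $h$. Indeed, by compactness there are $h$ and $c$ such that all the series $g(b+p^hz)$ lie in $p^{-c}\Z_p\langle z\rangle$. Their constant terms are integral, and replacing $h$ by $h+c$ makes the other terms integral too.

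Choose $h$ such that $L\coloneqq L_h$ contains $\varphi^*1,\varphi^*x_1,\dots,\varphi^*x_d$. Since $v_p(n_i!)\leq n_i$, the polynomial $p^{|n|}\binom xn$ has coefficients in $\Z_p$. Therefore
\begin{equation}\label{eq:inL}
p^{|n|}\varphi^*\binom xn\in L\;.
\end{equation}
Put $t=p^{h+1}$. The operator $\tau_i^t$ acts on each series $g(b+p^hz)$ by $z_i\mapsto z_i+p$, so it is the identity on $L/pL$. Hence
\[
\Delta_i^t=(\tau_i-1)^t=\tau_i^t-1=0\qquad\text{on }L/pL\;.
\]
We may assume $e\geq1$. Some $m_i$ is at least $|m|/e$, so $\Delta^mL\subseteq p^{\fl{|m|/q}}L$ for $q=et$. Apply this to (\ref{eq:inL}) and evaluate at $0$.
\end{proof}

From now on, let $(A,\pi)$ be a test ring. For a compact manifold $M$, we give the ring $C(M,A)$ of continuous functions the topology of uniform convergence and regard it as a condensed ring. For $\ell\geq1$, put
\[
K_\ell(\Z_p^d,A)\coloneqq\{f\in C(\Z_p^d,A):a_n(f)\in\pi^{\fl{|n|/\ell}}A\text{ for all }n\}=\prod_n\pi^{\fl{|n|/\ell}}A\binom xn\;.
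\]
This is a compact submodule, isomorphic to $\prod_nA$. We let $K_\infty(\Z_p^d,A)$ be the union of the $K_\ell(\Z_p^d,A)$, formed in condensed modules. It is a solid $A$-module.

\begin{prop}\label{prop:pullback}
The map $\varphi^*$ sends $K_\infty(\Z_p^d,A)$ into $K_\infty(\Z_p^e,A)$.
\end{prop}

\begin{proof}
Take $\ell$ so large that $\pi$ divides $p^\ell$. As $\varphi^*$ is continuous, it suffices to show that $\varphi^*K_\ell\subseteq K_{2\ell q}$. For $f=\sum_na_n\binom xn\in K_\ell$, we have
\[
a_m(\varphi^*f)=\sum_na_nc_{mn}\;.
\]
Let $j=\fl{|m|/(2\ell q)}$. By Lemma \ref{lem:key}, each $n$ satisfies $|n|\geq\ell j$ or $v_p(c_{mn})\geq\ell j$. In the first case $\pi^j$ divides $a_n$, and in the second it divides $c_{mn}$. Thus the sum lies in the closed ideal $\pi^jA$.
\end{proof}

\begin{defi}
For a compact manifold $M$, we define the condensed submodule
\[
C^\la(M,A)\coloneqq\bigcap_{\psi}\,(\psi^*)^{-1}K_\infty(\Z_p^e,A)\subseteq C(M,A)\;,
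\]
where $\psi$ runs through all locally analytic maps $\Z_p^e\to M$, for all $e\geq0$.
\end{defi}

This involves no choice of charts and is evidently functorial in $M$.

\begin{prop}\label{prop:functions}
Let $M$ and $M'$ be compact manifolds.
\begin{enumerate}[label=(\roman*)]
\item For any decomposition $M\cong\bigsqcup_i\Z_p^{d_i}$, we have $C^\la(M,A)=\prod_iK_\infty(\Z_p^{d_i},A)$.
\item $C^\la(M,A)$ is a solid subalgebra of $C(M,A)$, and
\[
C^\la(M,A)\otimes_AC^\la(M',A)\cong C^\la(M\times M',A)\;.
\]
\item A morphism of test rings $(A,\pi)\to(A',\pi')$ induces an isomorphism
\[
C^\la(M,A)\otimes_AA'\cong C^\la(M,A')\;.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\iota_i\colon\Z_p^{d_i}\to M$ be the finitely many charts. Taking $\psi=\iota_i$ gives one inclusion. For an arbitrary $\psi$, let $\varphi_i=\iota_i^{-1}\psi$, defined on the preimage of the $i$-th ball. Then $\psi^*=\sum_i\varphi_i^*\iota_i^*$, so Proposition \ref{prop:pullback} gives the other inclusion.

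By (i) and Lemma \ref{lem:manifolds}, we may now assume that $M=\Z_p^d$ and $M'=\Z_p^e$.

(ii) By Lemma \ref{lem:solid}, the exterior product of functions identifies $K_\ell(\Z_p^d,A)\otimes_AK_\ell(\Z_p^e,A)$ with
\[
\prod_{n,m}\pi^{\fl{|n|/\ell}+\fl{|m|/\ell}}A\binom xn\binom ym\;.
\]
This lies between $K_\ell(\Z_p^{d+e},A)$ and $K_{2\ell}(\Z_p^{d+e},A)$, which gives the isomorphism in the colimit. Pulling back along the diagonal shows that $C^\la(M,A)$ is closed under multiplication.

(iii) If $\pi'$ divides $\pi^k$ in $A'$, then the module $K_\ell$ formed with $\pi$ lies in the module $K_{k\ell}$ formed with $\pi'$, and symmetrically. So $K_\infty(\Z_p^d,A')$ does not change if we replace $\pi'$ by $\pi$. After this replacement, $K_\ell(\Z_p^d,A)\otimes_AA'\cong K_\ell(\Z_p^d,A')$ by Lemma \ref{lem:solid}.
\end{proof}

\section{\texorpdfstring{$p$}{p}-adic manifolds over the stack of norms}\label{sec:manifolds}

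\begin{thm}\label{thm:functor}
There is a functor $M\mapsto M^\la$ from paracompact manifolds to analytic stacks over $\cS$ which preserves finite products and arbitrary disjoint unions, and whose value on $\Z_p$ is the stack $\Z_p^\la$ of the introduction.
\end{thm}

\begin{proof}
For compact $M$, put
\[
M^\la\coloneqq\colim_{k,r}\AnSpec C^\la(M,A_r^k)[1/\pi_0]\longrightarrow\colim_{k,r}S_r^k=\cS\;.
\]
The rings on the left are static rings of functions, and they form an ordinary functor of $M$, $k$ and $[r]$. Hence $M^\la$ is a functor of $M$. By Proposition \ref{prop:functions}(iii), the map of diagrams is cartesian, so descent gives
\[
M^\la\times_{\cS}S_r^k\cong\AnSpec C^\la(M,A_r^k)[1/\pi_0]\;.
\]
The $S_0^k$ cover $\cS$. Thus parts (i) and (ii) of the same proposition show that $(-)^\la$ preserves finite disjoint unions and finite products of compact manifolds.

For general $M$, we take the left Kan extension from compact manifolds. Every map from a compact manifold to $M$ factors through a compact open subset, so this is the filtered colimit
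\[
M^\la=\colim_{U\subseteq M\text{ compact open}}U^\la\;.
\]
Finite products are preserved because the subsets $U\times U'$ are cofinal among the compact open subsets of $M\times M'$. Disjoint unions are preserved because a compact open subset of $\bigsqcup_iM_i$ is a finite disjoint union of compact open subsets of the $M_i$.

Finally, let $M=\Z_p$. The term of (\ref{eq:hauck}) indexed by $\epsilon$ is contained in
\[
\Big(\prod_n\pi^{\fl{n/\ell}}\Z\ps{\pi}\binom xn\Big)[1/\pi]
\]
if $\epsilon\geq1/\ell$, and contains it if $\epsilon<1/\ell$, as condensed modules. So (\ref{eq:hauck}) is the colimit of these modules over $\ell$. By Lemma \ref{lem:solid} and Proposition \ref{prop:functions}(iii), its base change to $S_r^k$ along $\pi\mapsto\pi_i$ is the ring of binomial series $C^\la(\Z_p,A_r^k)[1/\pi_0]$, for every $i$. Our cartesian diagram is therefore the descent datum which identifies these base changes by the identity on binomial series. This is the descent datum defining $\Z_p^\la$.
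\end{proof}

In particular, $G^\la$ is a group stack for every $p$-adic Lie group $G$. Moreover, $(-)^\la$ takes open covers to jointly surjective families, since every open cover is refined by a partition. The remaining two proofs use only the statement of Theorem \ref{thm:functor}, not the construction.

\begin{prop}\label{prop:transverse}
Let $f_1\colon M_1\to M$ and $f_2\colon M_2\to M$ be transverse maps of paracompact manifolds. Then $P=M_1\times_MM_2$ is a paracompact manifold, and $P^\la\to M_1^\la\times_{M^\la}M_2^\la$ is an isomorphism.
\end{prop}

\begin{proof}
After partitioning $M$ into balls, we may assume $M=\Z_p^d$. Put $N=M_1\times M_2$ and $g=f_1-f_2\colon N\to M$. Both $M$ and $M^\la$ are group objects, so the two fibre products are the fibres over $0$ of $g$ and of $g^\la$. Transversality says that $g$ has surjective differential along $P$. By Lemma \ref{lem:manifolds}, $P$ is a closed submanifold of the paracompact manifold $N$, hence paracompact.

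Call a clopen subset $W\subseteq N$ \emph{good} if $(W\cap P)^\la\to W^\la\times_{M^\la}\{0\}^\la$ is an isomorphism. This map is compatible with disjoint unions in $W$. So clopen subsets of good sets are good, and it suffices to partition $N$ into good sets. By Lemma \ref{lem:manifolds}(i), it is then enough to find a good neighbourhood of each $y\in N$.

If $y\notin P$, choose a clopen subset $V\subseteq M$ containing $g(y)$ but not $0$. Then $g^{-1}(V)$ is good, since both sides are empty. If $y\in P$, choose a compact open neighbourhood $W\cong W'\times V$ on which $g$ is the projection to a ball $V\subseteq M$ containing $0$. As $V^\la$ is a summand of $M^\la$ and $W^\la\cong(W')^\la\times V^\la$, both sides are $(W')^\la$.
\end{proof}

Recall that an animated $\Z_p$-algebra is the same as a functor from the category of affine spaces $\A^n_{\Z_p}$ to anima which preserves finite products. For an analytic ring $R$ over $\cS$, the functor $\A^n\mapsto(\Z_p^n)^\la(R)$ therefore makes $\cO(R)\coloneqq\Z_p^\la(R)$ an animated $\Z_p$-algebra.

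\begin{prop}\label{prop:transmutation}
For a smooth $\Z_p$-scheme $X$, the stack $F(X)\coloneqq X(\Z_p)^\la$ is naturally isomorphic to the sheafification $T(X)$ of $R\mapsto X(\cO(R))$.
\end{prop}

\begin{proof}
The manifold $X(\Z_p)$ is the disjoint union of its residue discs, so it is paracompact. We first check that $F$ and $T$ are Zariski cosheaves, that is, they take the \v{C}ech nerve of an open cover to a colimit diagram. It suffices to show that they preserve intersections of open subschemes and take open covers to jointly surjective families. For $F$, this follows from Proposition \ref{prop:transverse} and the paragraph before it, since an open cover of $X$ gives one of $X(\Z_p)$. The functor $T$ preserves all derived fibre products, so only covers remain to be considered.

Let $X=\bigcup_iU_i$ be an open cover and take a map $\Spec\cO(R)\to X$. If $\cO(R)=0$, then $\AnSpec R$ is empty, because $0$ and $1$ lie in disjoint summands of $\Z_p^\la$. Otherwise, choose $f_1,\dots,f_s\in\pi_0\cO(R)$ with sum $1$ such that each $D(f_j)$ maps into some $U_i$. They come from an $R$-point of $H^\la$, where
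\[
H=\{x\in\Z_p^s:x_1+\dots+x_s=1\}\cong\Z_p^{s-1}\;.
\]
As $\Z_p$ is local, $H$ is covered by the open subsets $H_j$ on which $x_j$ is a unit. The function $1/x_j$ is locally analytic on $H_j$, so $f_j$ becomes a unit of $\cO$ over the preimage of $H_j^\la$ in $\AnSpec R$. These preimages cover $\AnSpec R$, and over each of them the given point of $T(X)$ lies in some $T(U_i)$, as required.

Next, we construct the comparison map. If $X$ is affine, its coordinate ring corresponds to the functor $\A^n\mapsto\Hom(X,\A^n)$, and hence
\[
X(\cO(R))=\lim_{X\to\A^n}F(\A^n)(R)\;.
\]
Thus, on smooth affine schemes, $T$ is the right Kan extension of the restriction of $F$ to affine spaces. This gives a natural map $\eta\colon F\to T$ on smooth affine schemes which is an isomorphism on affine spaces. Zariski cosheaves are left Kan extended from affine schemes, so $\eta$ extends uniquely to all smooth schemes.

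Suppose that $X$ is standard smooth, so that it is the fibre over $0$ of a map $\A^n\to\A^m$ whose Jacobian has rank $m$ along $X$. This map is flat along $X$, so the fibre is also the derived fibre, and $T$ preserves it. On $\Z_p$-points the fibre product is transverse, so $F$ preserves it by Proposition \ref{prop:transverse}. Hence $\eta_X$ is an isomorphism.

Principal open subschemes of such an $X$ are again standard smooth and are closed under intersection. By the cosheaf property, $\eta$ is therefore an isomorphism on every open subscheme of a standard smooth scheme. Every smooth scheme is covered by standard smooth open subschemes, so one more application of the cosheaf property finishes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The last proof also applies to smooth separated $\Q_p$-schemes of finite type, with $\Q_p^\la$ in place of $\Z_p^\la$. Indeed, $\Q_p$ is a local ring, and $X(\Q_p)$ is Hausdorff and second countable, hence paracompact. This recovers the second assertion of \cite[Prop.~3.12]{Hauck}.
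\end{rem}

\appendix

\section{Some standard facts}

\begin{lem}\label{lem:solid}
Let $I$ be a countable set and $N$ a light profinite abelian group. Then $(\prod_I\Z)\otimes N\cong\prod_IN$. If $N$ is a topological module over $A$, where $A$ is a light profinite ring or $\Z\ps{\pi}$, then $(\prod_IA)\otimes_AN\cong\prod_IN$.
\end{lem}

\begin{proof}
For countable $J$, we have $\prod_I\Z\otimes\prod_J\Z\cong\prod_{I\times J}\Z$ by \cite[Prop.~6.3]{Condensed}; see \cite{Notes} for the light setting. Applying $\underline{\Hom}(-,\Z)$ to a countable free resolution of the Pontryagin dual of $N$ gives a two-term resolution of $N$ by such products. Countable products are exact, so the first claim follows. For both kinds of $A$ we get $\prod_IA\cong(\prod_I\Z)\otimes A$, which reduces the second claim to the first.
\end{proof}

\begin{lem}\label{lem:manifolds}
\begin{enumerate}[label=(\roman*)]
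\item Every open cover of a paracompact manifold is refined by a partition into open balls. Open subsets, finite products and disjoint unions of paracompact manifolds are paracompact.
\item If a locally analytic map $g\colon N\to\Z_p^d$ has surjective differential at $y$, then $y$ has an open neighbourhood $W'\times V$ on which $g$ is the projection. Here $W'$ is a ball and $V\subseteq\Z_p^d$ is an open ball containing $g(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Prop.~8.7]{Schneider}, a manifold is paracompact if and only if it is ultrametrisable, if and only if every open cover has a disjoint open refinement. Open subsets of $\Q_p^d$ are disjoint unions of balls, so (i) follows. For (ii), complete the components of $g$ to a coordinate system at $y$ by the inverse function theorem \cite[Prop.~9.3]{Schneider}.
\end{proof}

\begin{thebibliography}{Hau26}

\bibitem[Ami64]{Amice}
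Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem[BR22]{BR}
L.~Berger and S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue \textbf{5} (2022).

\bibitem[Boj74]{Bojanic}
R.~Bojanic, \emph{A simple proof of Mahler's theorem on approximation of continuous functions of a $p$-adic variable by polynomials}, J. Number Theory \textbf{6} (1974), 412--415.

\bibitem[CS24]{AnStacks}
D.~Clausen and P.~Scholze, \emph{Analytic stacks}, recorded lecture course, IH\'ES and Bonn, 2023--2024.

\bibitem[Gul19]{Gulotta}
D.~R.~Gulotta, \emph{Equidimensional adic eigenvarieties for groups with discrete series}, Algebra Number Theory \textbf{13} (2019); numbering as in arXiv:1707.05302.

\bibitem[Hau26]{Hauck}
M.~Hauck, \emph{Locally analytic representations in mixed characteristic via stacks}, arXiv:2609.28141.

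\bibitem[JN19]{JN}
C.~Johansson and J.~Newton, \emph{Extended eigenvarieties for overconvergent cohomology}, Algebra Number Theory \textbf{13} (2019), 93--158.

\bibitem[Joy10]{Joyce}
D.~Joyce, \emph{Algebraic geometry over $C^\infty$-rings}, arXiv:1001.0023.

\bibitem[Por24]{Porat1}
G.~Porat, \emph{Locally analytic vectors and decompletion in mixed characteristic}, arXiv:2407.19791.

\bibitem[Por25]{Porat2}
G.~Porat, \emph{Solid locally analytic representations in mixed characteristic}, arXiv:2510.13673.

\bibitem[RC26]{Notes}
J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012.

\bibitem[Sch11]{Schneider}
P.~Schneider, \emph{$p$-adic Lie groups}, Grundlehren der mathematischen Wissenschaften \textbf{344}, Springer, 2011.

\bibitem[Sch19]{Condensed}
P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), lecture notes, Bonn, 2019.

\end{thebibliography}

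\end{document}
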